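\documentclass[a4paper,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\bE}{\mathbb E}
\newcommand{\Pe}{\mathsf P_{\!e}}
\newcommand{\Lk}{\mathsf L_k}
\newcommand{\Uk}{\mathsf U_k}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Secret Keys from Noisy Channels and Correlated Sources\\ via One Hashing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the two-layer inner bound of Bassi, Piantanida, and Shamai for secret key generation over a wiretap channel with correlated sources. The proof applies a single estimate on the conditional entropy of a random hash three times: to Alice's observation, to Bob's, and to Eve's. It needs no covering, packing, or soft-covering lemma and no elimination of auxiliary rates. The theorem is obtained in full, for any number of channel uses per source symbol and with its boundary points and cardinality bounds. Below the maximal key rate, the error probability, the unnormalized leakage, and the nonuniformity of the key all decay exponentially.
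\end{abstract}

\section{Introduction}

\IEEEPARstart{N}{oise} in an eavesdropper's channel is a resource for secrecy. Wyner~\cite{wyner} and Csisz\'ar and K\"orner~\cite{ck78} determined how fast a sender, Alice, can transmit to a receiver, Bob, while an eavesdropper, Eve, learns almost nothing. Correlated observations are a second resource. Maurer~\cite{maurer} and Ahlswede and Csisz\'ar~\cite{ac} showed how Alice and Bob can turn them into a secret key with the help of a public link.

In this work both resources are present, and the wiretap channel is the only link. Bassi, Piantanida, and Shamai~\cite[Thm.~2]{bps} established an achievable key rate for this model, with two auxiliary variables for the source and two for the channel. The theorem is theirs. Our purpose is to prove it more simply.

\subsection{Related Work}

Csisz\'ar and Narayan~\cite{cn} treated correlated sources with a public link of finite rate. Khisti \emph{et al.}~\cite{kdw} and Prabhakaran \emph{et al.}~\cite{per} studied sources together with a wiretap channel, using one description of Alice's source. The bound of~\cite{bps} adds a second description and is tight under less-noisy conditions~\cite{bps,bps19}.

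We know of two proofs of that bound. The original one combines a two-layer source code, several binnings, and a two-layer channel code. It estimates Eve's equivocation with four lemmas and then eliminates eight auxiliary rates from seventeen inequalities.

The second is due to Bunin \emph{et al.}~\cite{bunin}, who prove a more general theorem for state-dependent channels. It contains the bound for one channel use per source symbol. They use a superposition codebook, a likelihood encoder, a typicality decoder, and two soft-covering lemmas. Han and Sasaki~\cite{hs} later gave an elementary proof of the superposition soft-covering lemma. As in~\cite{bunin}, we handle the source and channel variables jointly.

Our code follows the random binning method of Yassaee, Aref, and Gohari~\cite{osrb}: hash i.i.d.\ sequences, fix the hash value, and let the encoder sample conditionally on it. Nested hashing as a substitute for superposition coding also comes from~\cite{osrb}. Related constructions are due to Renes and Renner~\cite{rr} and to Muramatsu~\cite{muramatsu}. These works rely on two separate results, one for decoding from a hash and one for the independence of a hash. We use one inequality for both tasks.

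That inequality comes from applying Jensen's inequality to a collision probability, a step familiar from privacy amplification~\cite{bbcm,hayashi}. Tan and Hayashi~\cite{th} study the entropy that remains after hashing in Slepian--Wolf coding. A similar three-term expression appears in the one-shot superposition bounds of~\cite{oneshot}.

\subsection{Contributions and Organization of the Paper}

The proof rests on two observations. First, once the source and channel sequences are stacked, the three inequalities of the theorem become three comparisons of conditional entropies. Second, the entropy of a two-layer random hash essentially equals the least of its three obvious upper bounds (Lemma~\ref{lem:hash}). Together they show that Alice can realize a prescribed hash value, that Bob can decode, and that Eve is ignorant of the key. The two hash sizes are given explicitly, so no rates remain to be eliminated. No coding theorem is invoked.

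Section~\ref{sec:prelim} describes the model and lists the elementary inequalities we use. Section~\ref{sec:main} states the theorem, Section~\ref{sec:proof} proves it, and Section~\ref{sec:summary} concludes. The appendices prove the lemma, treat channels of zero capacity, and bound the alphabets.

\subsection*{Notation and Conventions}

Alphabets are finite, logarithms are binary, and $[1:a]=\{1,\dots,\lfloor a\rfloor\}$. We write $h_2$ for binary entropy, $D$ for relative entropy, and $\|P-P'\|=\frac12\sum_x|P(x)-P'(x)|$ for total variation distance. A subscript on $H$ indicates the underlying law. A quantity is \emph{negligible} if it is $O(2^{-cn})$ for some $c>0$. The symbol $\nu_n$ stands for a negligible quantity that may change from line to line.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Definition}

Alice, Bob, and Eve hold $A^n$, $B^n$, and $E^n$, whose letters are i.i.d.\ with law $p(abe)$. Alice then makes $m$ uses of a memoryless channel $p(yz|x)$, whose noise is independent of the sources. Bob receives $Y^m$ and Eve receives $Z^m$.

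\begin{definition}[Code]
In a $(2^{nR_k},n,m)$ code, Alice computes a key $K\in[1:2^{nR_k}]$ and an input $X^m$ from $A^n$ and independent local randomness. Bob computes an estimate $\hat K$ from $(B^n,Y^m)$. The error probability, leakage, and nonuniformity of the code are
\begin{equation}
\Pe=\Pr\{\hat K\ne K\},\qquad \Lk=I(K;E^nZ^m),\qquad \Uk=nR_k-H(K).
\end{equation}
\end{definition}

\begin{definition}[Achievability]
A pair $(\eta,R_k)$ of nonnegative numbers is \emph{achievable} if, for each $\epsilon>0$ and all large $n$, some $(2^{nR_k},n,m)$ code has $m/n\le\eta+\epsilon$, $\Pe\le\epsilon$, $\Lk\le n\epsilon$, and $\Uk\le n\epsilon$.
\end{definition}

\subsection{Elementary Inequalities}

Besides Jensen's inequality and the basic rules for entropy, we use the following textbook facts (see~\cite{ckbook,hoeffding}).
\begin{itemize}
\item \emph{Pinsker's inequality:} $\|P-P'\|\le\sqrt{D(P\|P')}$.
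\item \emph{Continuity of entropy:} two laws at distance $\theta$ on a set of $L$ points have entropies that differ by at most $h_2(\theta)+\theta\log L$. This is Fano's inequality for an optimal coupling.
\item \emph{Hoeffding's inequality:} a sum of $\ell$ independent variables, each confined to an interval of length $b$, exceeds its mean by $t>0$ or more with probability at most $\exp(-2t^2/(\ell b^2))$.
\end{itemize}

\section{Main Result}
\label{sec:main}

\begin{theorem}[Inner bound of {\cite[Thm.~2]{bps}}]
\label{th:main}
Consider a joint law of the form
\begin{equation}
p(abe)\,p(v|a)\,p(u|v)\cdot p(q|t)\,p(tx)\,p(yz|x),
\label{eq:law}
\end{equation}
and let $\eta,R_k\ge0$ satisfy
\begin{subequations}\label{eq:cond}
\begin{align}
I(U;A|B)&\le\eta\,I(Q;Y),\label{eq:c1}\\
I(V;A|B)&\le\eta\,I(T;Y),\label{eq:c2}\\
R_k&\le R^\star\triangleq\eta\big[I(T;Y|Q)-I(T;Z|Q)\big]+I(V;B|U)-I(V;E|U).\label{eq:c3}
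\end{align}
\end{subequations}
Then $(\eta,R_k)$ is achievable. No pair is lost by requiring
\[
|\mathcal U|\le|\cA|+2,\quad |\mathcal V|\le(|\cA|+1)(|\cA|+2),\quad
|\mathcal Q|\le|\cX|+2,\quad |\mathcal T|\le(|\cX|+1)(|\cX|+2).
\]
\end{theorem}

\begin{IEEEproof}
Imagine that Alice draws the auxiliary sequences from~\eqref{eq:law} and announces a hash of them that is just long enough for Bob to recover them. By~\eqref{eq:c3}, a further hash of rate $R_k$ is hidden from Eve. By~\eqref{eq:c1} and~\eqref{eq:c2}, the announcement is almost independent of Alice's source. Its value can therefore be agreed in advance, and it need not be sent. Section~\ref{sec:proof} gives the complete argument.
\end{IEEEproof}

\begin{remark}
When $R_k<R^\star$, the proof makes $\Pe$, $\Lk$, and $\Uk$ negligible without normalizing by $n$. Strong secrecy thus needs no further stage of reconciliation and privacy amplification, which is the route indicated in~\cite{bps}.
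\end{remark}

\begin{remark}
The code is not the one in~\cite{bps}. It achieves the same rates, but it does not split into a source code and a channel code.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We first study random hashes of i.i.d.\ sequences, then fix the hash functions and one hash value, and finally read off the code. Until Section~\ref{ssec:boundary}, we assume that $R_k>0$ and that all three inequalities in~\eqref{eq:cond} are strict.

\subsection{Codebook Generation}

Let $m=\lceil\eta n\rceil$. Draw $n$ copies of $(U,V,A,B,E)$ and $m$ copies of $(Q,T,X,Y,Z)$ from~\eqref{eq:law}, all independently, and denote their joint law by $p$. Put
\[
\bU=(U^n,Q^m),\quad \bV=(\bU,V^n,T^m),\quad \bA=A^n,\quad \bY=(B^n,Y^m),\quad \bZ=(E^n,Z^m).
\]
Entropy adds over independent letters, so the Markov chains in~\eqref{eq:law} give
\begin{align*}
H(\bU|\bA)-H(\bU|\bY)&=mI(Q;Y)-nI(U;A|B),\\
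H(\bV|\bA)-H(\bV|\bY)&=mI(T;Y)-nI(V;A|B),\\
H(\bV|\bU\bZ)-H(\bV|\bU\bY)&=m\big[I(T;Y|Q)-I(T;Z|Q)\big]+n\big[I(V;B|U)-I(V;E|U)\big].
\end{align*}
By~\eqref{eq:cond}, there is thus a $\delta>0$ such that, for all large $n$,
\begin{subequations}\label{eq:gap}
\begin{align}
H(\bU|\bA)&\ge H(\bU|\bY)+3n\delta,\label{eq:g1}\\
H(\bV|\bA)&\ge H(\bV|\bY)+3n\delta,\label{eq:g2}\\
H(\bV|\bU\bZ)&\ge H(\bV|\bU\bY)+nR_k+3n\delta.\label{eq:g3}
\end{align}
\end{subequations}
We also take $n\delta\ge2$. Set
\begin{equation}
N_1=\big\lceil2^{H(\bU|\bY)}\big\rceil,\qquad
N_2=\big\lceil2^{H(\bV|\bU\bY)+n\delta}\big\rceil,\qquad
M=\big\lfloor2^{nR_k}\big\rfloor.
\label{eq:sizes}
\end{equation}
Rounding up adds at most one bit to each of $\log N_1$ and $\log N_2$.

The codebook $\cC=(g_1,g_2,g_3)$ consists of three uniformly random maps into $[1:N_1]$, $[1:N_2]$, and $[1:M]$. They are independent of each other and of the sequences. Define
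\[
F_1=g_1(\bU),\qquad F_2=g_2(\bV),\qquad F=(F_1,F_2),\qquad K=g_3(\bV).
\]

\subsection{Codebook Selection}

Everything we need to know about these maps is in the next lemma.

\begin{lemma}\label{lem:hash}
Let $(W_1,W_2,S)$ consist of $O(n)$ independent letters, each following one of two fixed laws on finite sets, and let $W_1$ be a function of $W_2$. Let $\cC=(\gamma_1,\gamma_2)$ be independent uniformly random maps into $[1:L_1]$ and $[1:L_2]$, independent of $(W_1,W_2,S)$. Put $\Phi=(\gamma_1(W_1),\gamma_2(W_2))$ and
\[
\lambda_1=\log(L_1L_2),\qquad \lambda_2=H(W_1|S)+\log L_2,\qquad \lambda_3=H(W_2|S).
\]
If, for a fixed $\delta>0$, some $\lambda_j$ is smaller than both of the others by at least $n\delta$, then
\[
H(\Phi|S\,\cC)\ge\lambda_j-\nu_n.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hash}.
\end{IEEEproof}

Each $\lambda_i$ is trivially an upper bound on $H(\Phi|S\,\cC)$, so the lemma says that the best of them is attained. We apply it once for each terminal.

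\subsubsection{Alice}
Take $(W_1,W_2,S)=(\bU,\bV,\bA)$ and $\Phi=F$. By~\eqref{eq:g1} and~\eqref{eq:g2},
\[
\lambda_2-\lambda_1=H(\bU|\bA)-\log N_1\ge n\delta,\qquad
\lambda_3-\lambda_1\ge H(\bV|\bA)-H(\bV|\bY)-n\delta-2\ge n\delta.
\]
The lemma with $j=1$ gives
\begin{equation}
I(F;\bA|\cC)\le\log(N_1N_2)-H(F|\bA\,\cC)\le\nu_n.
\label{eq:alice}
\end{equation}

\subsubsection{Bob}
Take $(W_1,W_2,S)=(\bU,\bV,\bY)$ and $\Phi=F$. By~\eqref{eq:sizes},
\[
\lambda_1\ge\lambda_2\ge H(\bV|\bY)+n\delta=\lambda_3+n\delta.
\]
Both $F$ and $K$ are functions of $(\bV,\cC)$, so the lemma with $j=3$ gives
\begin{equation}
H(K|\bY F\,\cC)\le H(\bV|\bY F\,\cC)=H(\bV|\bY)-H(F|\bY\cC)\le\nu_n.
\label{eq:bob}
\end{equation}

\subsubsection{Eve}
Take $W_1=W_2=\bV$, $S=(\bU,\bZ)$, and $\Phi=(F_2,K)$. By~\eqref{eq:g3},
\[
\lambda_2\ge\lambda_3=H(\bV|\bU\bZ)\ge\log(N_2M)+n\delta=\lambda_1+n\delta.
\]
Since $F_1$ is a function of $(\bU,\cC)$, the lemma with $j=1$ gives
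\begin{equation}
H(K|\bZ F\,\cC)\ge H(K|\bU\bZ F_2\,\cC)\ge H(F_2K|\bU\bZ\,\cC)-\log N_2\ge\log M-\nu_n.
\label{eq:eve}
\end{equation}

For a value $(\mathsf c,f)$ of $(\cC,F)$ with positive probability, let $P$ be the law of all the variables conditioned on that value. As $\bA$ is independent of $\cC$, the average of $D(P_{\bA}\|p_{\bA})$ over $(\mathsf c,f)$ is $I(F;\bA|\cC)$. Adding~\eqref{eq:alice}--\eqref{eq:eve}, we find a value for which
\begin{equation}
D(P_{\bA}\|p_{\bA})+H_P(K|\bY)+\big[\log M-H_P(K|\bZ)\big]\le\nu_n.
\label{eq:good}
\end{equation}
Fix this value. The three terms are nonnegative, so each is negligible.

\subsection{Encoding and Key Generation}

Once the maps are fixed, the event $F=f$ depends only on $\bV$. Conditioning on it therefore changes neither the law of $(B^n,E^n)$ given $\bA$ nor the channel:
\begin{equation}
P(\mathbf a,\mathbf v,x^m,b^n,e^n,y^m,z^m)=P(\mathbf a)\,P(\mathbf v,x^m|\mathbf a)\,p(b^ne^n|\mathbf a)\,p(y^mz^m|x^m).
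\label{eq:factor}
\end{equation}
Where $P(\mathbf a)=0$, choose the law $P(\cdot|\mathbf a)$ arbitrarily.

On observing $\mathbf a$, Alice uses her local randomness to draw $(\bV,X^m)$ from $P(\mathbf v,x^m|\mathbf a)$. She transmits $X^m$ and keeps $K=g_3(\bV)$ as her key. The true law $\tilde P$ of the system is then~\eqref{eq:factor} with the first factor replaced by $p(\mathbf a)$. By Pinsker's inequality and~\eqref{eq:good},
\begin{equation}
\theta\triangleq\|\tilde P-P\|=\|p_{\bA}-P_{\bA}\|\le\nu_n.
\label{eq:close}
\end{equation}

\subsection{Decoding}

Bob outputs a most likely value of $K$ given $\bY$ under $P$, breaking ties and handling observations of probability zero arbitrarily. Every distribution $\pi$ satisfies $1-\max_k\pi(k)\le-\log\max_k\pi(k)\le H(\pi)$, so under $P$ he errs with probability at most $H_P(K|\bY)$. Hence
\[
\Pe\le H_P(K|\bY)+\theta\le\nu_n.
\]

\subsection{Key Uniformity and Leakage}

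The two nonnegative quantities $\Lk$ and $\Uk$ are bounded together:
\begin{subequations}
\begin{align}
\Lk+\Uk&=nR_k-H_{\tilde P}(K|\bZ)\\
&\le nR_k-H_P(K|\bZ)+2h_2(\theta)+2\theta\log\big(M|\mathcal E|^n|\mathcal Z|^m\big)\label{eq:l1}\\
&\le\nu_n,\label{eq:l2}
\end{align}
\end{subequations}
where
\begin{itemize}
\item \eqref{eq:l1} applies the continuity of entropy to $(K,\bZ)$ and to $\bZ$; and
\item \eqref{eq:l2} uses~\eqref{eq:good}, \eqref{eq:close}, $m=O(n)$, and $nR_k-\log M\le\log(1+1/M)$.
\end{itemize}
This settles the case of strict inequalities.

\subsection{Boundary Points}
\label{ssec:boundary}

Now assume only~\eqref{eq:cond}. We claim the following.
\begin{itemize}
\item[$(\ast)$] For all $R\in(0,R^\star)$ and $\tau>0$, there are $(2^{nR},n,m)$ codes with $m\le\lceil(\eta+\tau)n\rceil$ and negligible $\Pe$, $\Lk$, and $\Uk$.
\end{itemize}

Suppose that some input $X_0$, with output $Y_0$, has $\kappa=I(X_0;Y_0)>0$. We use it to create slack. Put $\eta'=\eta+\tau$, and let $J$ be an independent bit that equals $1$ with probability $\tau/\eta'$. Define
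\[
(Q',T',X')=\begin{cases}\big((0,Q),(0,T),X\big)&\text{if }J=0,\\ \big((1,X_0),(1,X_0),X_0\big)&\text{if }J=1,\end{cases}
\]
and let $(Y',Z')$ be the outputs for $X'$. The new law again has the form~\eqref{eq:law}. Since $J$ is a function of $Q'$ and of $T'$, conditioning on it yields
\begin{gather*}
\eta'I(Q';Y')\ge\eta I(Q;Y)+\tau\kappa,\qquad \eta'I(T';Y')\ge\eta I(T;Y)+\tau\kappa,\\
\eta'\big[I(T';Y'|Q')-I(T';Z'|Q')\big]=\eta\big[I(T;Y|Q)-I(T;Z|Q)\big].
\end{gather*}
Thus $(\eta',R)$ satisfies~\eqref{eq:cond} strictly for the new law, and $(\ast)$ follows from the case already proved. If no such $X_0$ exists, Bob's channel has zero capacity, and $(\ast)$ is proved in Appendix~\ref{app:zero}.

Finally, let $\epsilon>0$ and $\tau=\epsilon/2$. If $R_k=0$, a constant key suffices. If $0<R_k<R^\star$, apply $(\ast)$ with $R=R_k$. If $R_k=R^\star>0$, apply it with $R_k-\epsilon/2<R<R_k$ and regard the key as an element of $[1:2^{nR_k}]$. This leaves $\Pe$ and $\Lk$ unchanged and adds less than $n\epsilon/2$ to $\Uk$. In every case $(\eta,R_k)$ is achievable. The alphabet bounds in Appendix~\ref{app:card} complete the proof of Theorem~\ref{th:main}.\hfill$\blacksquare$

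\section{Summary and Concluding Remarks}
\label{sec:summary}

We derived the inner bound of~\cite{bps} from one estimate on the entropy of a random hash. The length of the hash is dictated by Bob's uncertainty. The two constraints of the theorem say that such a hash is almost independent of Alice's source, and the key rate is the amount by which Eve's uncertainty exceeds Bob's when both are given the inner layer. The second layer, which complicates the equivocation analysis in~\cite{bps}, costs only the middle term $\lambda_2$ in Lemma~\ref{lem:hash}.

The argument establishes existence and does not give an efficient encoder or decoder. It also leaves aside the simultaneous transmission of a secret message, which is covered by~\cite{bunin}.

\appendices

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}

Fix a value $(w_1,w_2,s)$ of positive probability. A value $(w_1',w_2')$ receives the same hash as $(w_1,w_2)$ with probability
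\begin{itemize}
\item $1/(L_1L_2)$ if $w_1'\ne w_1$, which forces $w_2'\ne w_2$;
\item $1/L_2$ if $w_1'=w_1$ and $w_2'\ne w_2$; and
\item $1$ if $w_2'=w_2$.
\end{itemize}
The $p(\cdot|s)$-mass of all values with that hash therefore has mean, over $\cC$, at most $1/(L_1L_2)+p(w_1|s)/L_2+p(w_2|s)$. The entropy $H(\Phi|S\,\cC)$ is the expectation of minus the logarithm of this mass. Jensen's inequality, applied to the average over $\cC$, gives
\begin{equation}
H(\Phi|S\,\cC)\ge-\bE\log\left(\frac1{L_1L_2}+\frac{p(W_1|S)}{L_2}+p(W_2|S)\right).
\label{eq:jensen}
\end{equation}
Write the three summands as $2^{-\xi_1}$, $2^{-\xi_2}$, and $2^{-\xi_3}$, so that $\bE\,\xi_i=\lambda_i$. Factoring out the $j$th one, we obtain
\[
H(\Phi|S\,\cC)\ge\lambda_j-\bE\log\Big(1+\sum_{i\ne j}2^{\xi_j-\xi_i}\Big).
\]
For $i\ne j$, the difference $\xi_j-\xi_i$ equals its mean, which is at most $-n\delta$, plus $O(n)$ independent centered terms bounded by a constant. The last logarithm is therefore always $O(n)$. By Hoeffding's inequality, both differences are at most $-n\delta/2$ outside an event of negligible probability, and then the logarithm is at most $3\cdot2^{-n\delta/2}$. Its expectation is thus negligible.\hfill$\blacksquare$

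\section{Proof of $(\ast)$ for Channels of Zero Capacity}
\label{app:zero}

In this case the key is hashed from a common part of the sources, in the sense of G\'acs and K\"orner~\cite{gk}. We have $I(T;Y)=I(T;Y|Q)=0$, so~\eqref{eq:c2} forces $I(V;A|B)=0$. Together with~\eqref{eq:law}, this gives $p(v|a)=p(v|ab)=p(v|b)$ whenever $p(ab)>0$. The finitely valued random variable
\[
G\triangleq p_{V|A}(\cdot|A)=p_{V|B}(\cdot|B)
\]
is therefore known to both Alice and Bob. The law of $(U,V)$ given $(A,B,E)$ depends only on $G$, so $I(V;B|U)\le I(V;G|U)$. Consequently,
\[
R<R^\star\le I(V;G|U)-I(V;E|U)\le I(V;G|UE)\le H(G|E).
\]
Apply Lemma~\ref{lem:hash} with $W_1=W_2=G^n$, $S=E^n$, $L_1=1$, and $L_2=\lfloor2^{nR}\rfloor$. Here $\lambda_1\le nR$ and $\lambda_2\ge\lambda_3=nH(G|E)$, so some map $\gamma_2$ satisfies $H(\gamma_2(G^n)|E^n)\ge nR-\nu_n$. Both users take $\gamma_2(G^n)$ as the key, and Alice sends one fixed symbol. Then $\Pe=0$ and $\Lk+\Uk\le\nu_n$.\hfill$\blacksquare$

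\section{Proof of the Cardinality Bounds}
\label{app:card}

We follow the usual support reduction~\cite[App.~C]{egk}. It needs only the fact that a linear function on a nonempty bounded set, defined by $d$ linear equations in nonnegative variables, has a maximizer with at most $d$ nonzero coordinates, namely a vertex.

For a law $\pi$ on $\cA$, let $\alpha(\pi)=H(A|B)$ and $\beta(\pi)=H(B)-H(E)$, both computed under $\pi(a)p(be|a)$. Discard symbols of probability zero, and put $\pi_u=p_{A|U=u}$ and $\pi_v=p_{A|V=v}$. Then
\begin{gather*}
I(U;A|B)=\alpha(p_A)-\bE\,\alpha(\pi_U),\qquad I(V;A|B)=\alpha(p_A)-\bE\,\alpha(\pi_V),\\
I(V;B|U)-I(V;E|U)=\bE\,\beta(\pi_U)-\bE\,\beta(\pi_V).
\end{gather*}
Write the law of $(U,V,A)$ as $p(u)p(v|u)\pi_v(a)$ and modify it in two steps.
\begin{enumerate}
\item Vary $p(u)$ so as to maximize $\bE\,\beta(\pi_U)-\bE\,\beta(\pi_V)$, keeping $p_A$, $\bE\,\alpha(\pi_U)$, and $\bE\,\alpha(\pi_V)$ fixed. These are $|\cA|+2$ linear equations, and they imply normalization. At most $|\cA|+2$ values of $U$ remain.
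\item For each remaining $u$, vary $p(\cdot|u)$ so as to minimize $\sum_vp(v|u)\beta(\pi_v)$, keeping $\sum_vp(v|u)\pi_v$ and $\sum_vp(v|u)\alpha(\pi_v)$ fixed. These are $|\cA|+1$ equations, so at most $(|\cA|+1)(|\cA|+2)$ values of $V$ remain in total.
\end{enumerate}
Both steps preserve the form~\eqref{eq:law} and the constraints~\eqref{eq:c1} and~\eqref{eq:c2}, and neither decreases $R^\star$.

The same two steps apply to $(Q,T,X)$, with $\alpha(\pi)=H(Y)$ and $\beta(\pi)=H(Y)-H(Z)$ computed under $\pi(x)p(yz|x)$. The three displayed formulas then express $I(Q;Y)$, $I(T;Y)$, and $I(T;Y|Q)-I(T;Z|Q)$, and the bounds on $|\mathcal Q|$ and $|\mathcal T|$ follow.\hfill$\blacksquare$

\end{document}
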